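\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem*{definition}{Definition}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Sharp forms of the Jacob--Nazarov theorem on polynomials with restricted coefficients and many real roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jacob and Nazarov showed that if a sequence of coefficient sets $E_k\subset[-A,A]$ is balanced, then some polynomial $1+\sum_{k=1}^n\eps_kx^k$, $\eps_k\in E_k$, has $c\sqrt n$ distinct roots in $[0,1]$. We replace their hypothesis by a weaker one that is necessary and sufficient for this conclusion to hold and to survive small perturbations of the sets. For balanced sequences, we determine the best $c$ up to an absolute factor for all values of the parameters. For integer coefficients, we reduce the time needed to construct $r$ roots from $\wt O(r^5)$ to the optimal $\wt O(r^2)$. We also show that Littlewood polynomials of degree $(12+o(1))r^2$ can have $r$ roots in $(0,1)$, and that the best constant valid for all $1$-nets of $[-A,A]$ is asymptotic to $\frac2\pi\sqrt{\log A}$.
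\end{abstract}

\section{Acknowledgements}

This paper builds on the work of Jacob and Nazarov \cite{JN}. From it we borrow the control rule of Section \ref{trap}, the use of Blaschke products, and the estimation of coefficients on a contour tangent to the unit circle. The idea of making the rounding error a multiple of a series that is very small near $1$ comes from sigma-delta quantization. We follow G\"unt\"urk \cite{G} here, and in Section \ref{constants} we use his series and his greedy recursion. Lemma \ref{gap} adapts the Rolle argument from the appendix of \cite{JN}, which goes back to \cite{BEK}. The bound for partial sums in Section \ref{necessity} is of a type familiar from Tauberian remainder theory \cite{K}.

\section{Introduction}

Let $\cE$ be a sequence of non-empty closed sets $E_1,E_2,\ldots\subset[-A,A]$. We call $(\eps_k)_{k\ge0}$ \emph{admissible} if $\eps_0=1$ and $\eps_k\in E_k$ for $k\ge1$. How large is the maximal number $r_n=r_n(\cE)$ of distinct roots in $[0,1]$ of a polynomial
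$$
P_n(x)=1+\sum_{k=1}^n\eps_kx^k
$$
with admissible coefficients?

The upper bound $r_n\le C(A)\sqrt n$ goes back to \cite{BEK}, and Erd\'elyi \cite{E2} showed that one can take $C(A)=C\sqrt{1+\log A}$ for $A\ge1$. Jacob and Nazarov \cite{JN} call $\cE$ \emph{balanced} with parameters $M\in\mathbb N$, $a>0$ if
$$
\sum_{k=1}^M\min E_{n+k}\le-a\quad\text{and}\quad\sum_{k=1}^M\max E_{n+k}\ge a\qquad\text{for all }n\ge0\,.
$$
For such sequences, they obtain $r$ roots with $n\le C(A,a,M)r^2$ by an algorithm that runs in time $\wt O(r^5)$ (the tilde hides powers of $\log r$). Their constant is not specified, and they prove that their condition is necessary when $\cE$ is periodic. The only later lower bound that we know of is in \cite{E1}. There a pigeonhole argument gives $c\sqrt{n/\log(4A)}-1$ sign changes when $E_k=\{0,\pm a_k\}$, $1\le a_k\le A\le\frac14e^{n/9}$, and the constant term is allowed to vanish.

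Two obstacles suggest what the right hypothesis should be. First, if
\begin{equation}
E_k=\{0,(-1)^{\lfloor k^\gamma\rfloor}\},\qquad 0<\gamma\le\tfrac12\,,
\label{example}
\end{equation}
then $r_n\le n^\gamma$ by Descartes' rule. So we cannot let the sets lean to one side for much more than $\sqrt k$ steps, but nothing seems to forbid shorter stretches. The second obstacle is arithmetic. If a long run of sets offers almost no choice, then the coefficients before the run must cancel to a very high precision, and a tiny perturbation can make this impossible.

\begin{definition}
The sequence $\cE$ is {\em weakly balanced} if there are $M\in\mathbb N$ and $a>0$ such that, with $J_j=\{k:M(j-1)^2<k\le Mj^2\}$,
\begin{gather}
\sum_{k\in J_j}\min E_k\le-aj\quad\text{and}\quad\sum_{k\in J_j}\max E_k\ge aj\qquad\text{for all }j\ge1\,,
\label{W1}\\
\sum_{k=1}^M\diam E_{n+k}\ge a\qquad\text{for all }n\ge0\,.
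\label{W2}
\end{gather}
\end{definition}

Balanced sequences are weakly balanced. The sequence \eqref{example} with $\gamma=\frac12$ is weakly balanced but not balanced. So is, almost surely, the sequence obtained by choosing each $E_k$ to be $\{0,1\}$ or $\{0,-1\}$ by independent coin tosses. Let $\dist(\cE,\cE')$ be the supremum of the Hausdorff distances between $E_k$ and $E_k'$. Our main result is the following.

\begin{theorem}\label{main}
If $\cE$ is weakly balanced, then $r_n(\cE)\ge c\sqrt n$ for all $n\ge n_0$, where $c>0$ and $n_0$ depend only on $A,a,M$. If $\cE$ is not weakly balanced, then for every $\eta>0$ there is $\cE'$ with $\dist(\cE,\cE')\le\eta$ and $r_n(\cE')=o(\sqrt n)$.
\end{theorem}

Conditions \eqref{W1} and \eqref{W2} persist, with $a/2$ in place of $a$, within distance $a/(4M)$. Hence the weakly balanced sequences form exactly the interior of the set of sequences with $r_n\asymp\sqrt n$.

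Next we find the order of the best constant $C(A,a,M)$ in \cite{JN}. Note that a balanced sequence always has $a\le AM$.

\begin{theorem}\label{order}
There is an absolute constant $C$ with the following property. Let $M\in\mathbb N$, $0<a\le AM$, and
$$
T=\frac{M(1+A+AM-a)}a\,.
$$
Every sequence of sets in $[-A,A]$ that is balanced with parameters $M,a$ has $r_n\ge r$ whenever $n\ge CTr^2$. Some such sequence has $\limsup r_n/\sqrt n\le C/\sqrt T$.
\end{theorem}

For more special sets we obtain numerical constants. A \emph{$1$-net} of $[-A,A]$ is a closed subset that comes within distance $1$ of each point of $[-A,A]$. The integers in $[-A,A]$ are an example.

\begin{theorem}\label{numeric}
{\rm(i)} For the Littlewood sets $E_k=\{-1,1\}$, we have $r_n\ge r$ whenever $r$ is large and $n\ge12r^2+r^{7/4}$.

{\rm(ii)} The infimum of $\liminf r_n/\sqrt n$ over all sequences of $1$-nets of $[-A,A]$ is $(\frac2\pi+o(1))\sqrt{\log A}$ as $A\to\infty$.
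\end{theorem}

\begin{theorem}\label{fast}
Fix $A,a,M$ and let $\cE$ be balanced. If all $\min E_k$ and $\max E_k$ are integers, then a polynomial $P_n$ with $n=O(r^2)$ and $r$ distinct roots in $(0,1)$ can be computed deterministically in $\wt O(r^2)$ bit operations. For arbitrary real endpoints, supplied with $O(r)$ binary digits, $\wt O(r^3)$ bit operations suffice to decide which endpoint to take for each $\eps_k$.
\end{theorem}

The first bound covers the Littlewood and Newman ($E_k=\{0,(-1)^k\}$) polynomials. It is optimal up to logarithms, since at least $cr^2$ coefficients must be written down.

Two questions remain unanswered here. We do not know whether $r_n/\sqrt n$ has a limit for Littlewood polynomials, and we do not claim that $12$ is best possible. We also do not classify the sequences for which $r_n\asymp\sqrt n$ holds but is destroyed by arbitrarily small perturbations.

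Section \ref{finite} derives the lower bounds of Theorems \ref{main} and \ref{order} from one proposition, which is proved in Sections \ref{filter}--\ref{trap}. Section \ref{test} gives a tool for upper bounds, and Sections \ref{necessity} and \ref{extremal} use it to finish those two theorems. Theorem \ref{numeric} is proved in Section \ref{constants} and Theorem \ref{fast} in Section \ref{algorithm}. The Appendix recalls a classical polynomial inequality. Throughout, $\|F\|$ is the sum of the absolute values of the Taylor (or Fourier) coefficients of $F$.

\section{A finite version}
\label{finite}

\begin{proposition}
There is an absolute constant $C$ with the following property. Let $b>0$, $T\ge1$, $H=bT\ge1$, $r\in\mathbb N$ and $n\ge CTr^2$. Suppose that $c_1,\dots,c_n\in\R$ satisfy
\begin{itemize}
\item[\rm(a)] $|c_1+\dots+c_k|\le b(T+\sqrt{Tk})$ for $k\le n$;
\item[\rm(b)] $E_k\subset[c_k-H,c_k+H]$ for $k\le n$;
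\item[\rm(c)] for $0\le p<q\le n$, both $\sum_{p<k\le q}(\max E_k-c_k)$ and $\sum_{p<k\le q}(c_k-\min E_k)$ are at least $b(q-p)-H$.
\end{itemize}
Then some $P_n$ with admissible coefficients has $r$ distinct roots in $(0,1)$.
\end{proposition}

For the first claim of Theorem \ref{order}, take $c_k=0$, $b=a/M\le A$ and $H=1+A+AM-a$. Only (c) needs a check. Each block of $M$ consecutive indices contributes at least $bM$ to either sum. A leftover block of $v<M$ indices can be completed to a block of length $M$, so it contributes at least $a-A(M-v)\ge bv-(AM-a)$.

For the first claim of Theorem \ref{main}, put $\theta=a/(4AM)\le\frac14$ and $\rho_k=\theta\diam E_k$. Then $\sum_{J_j}\rho_k\le aj$. By \eqref{W1}, we can choose
$$
c_k\in[\min E_k+\rho_k,\ \max E_k-\rho_k]\qquad\text{with}\quad\sum_{k\in J_j}c_k=0\quad\text{for all }j\,.
$$
If $k\in J_j$, then $|c_1+\dots+c_k|\le2AMj\le2AM+2A\sqrt{Mk}$. By \eqref{W2}, $\sum_{p<k\le q}\rho_k\ge\theta a(\frac{q-p}M-1)$. Thus (a)--(c) hold for all $n$ with $b=\theta a/M$ and a sufficiently large $T=T(A,a,M)$.

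One may also let $T$ depend on $n$. In example \eqref{example}, the midpoints $c_k$ of the sets have partial sums $O(k^{1-\gamma})$, so we can take $b=\frac12$ and $T\asymp n^{1-2\gamma}$. This gives $r_n\asymp n^\gamma$ for every $\gamma\in(0,\frac12]$.

\section{The filter}
\label{filter}

\begin{lemma}\label{filterlem}
For integers $m\ge1$ and $L\ge22$, let
$$
N(x)=\frac{(1-x)^{m+2}}{\bigl(1-\frac L{L+1}x\bigr)\bigl(1-\frac{mL}{mL+1}x\bigr)^m}=1-x+\sum_{k=1}^\infty\nu_kx^k\,.
$$
Then $\sum|\nu_k|\le11/L$, and $0\le N(x)\le(1-x)[(mL+1)(1-x)]^m$ on $[0,1]$.
\end{lemma}
\begin{proof}
The second claim follows from $\frac{1-x}{1-\rho x}\le\min(1,\frac{1-x}{1-\rho})$ for $0<\rho<1$. For the first, put $\tau=1/L$ and
$$
N_0(z)=(1-z)\Bigl(1+\frac\tau{1-z}\Bigr)^{-1}\Bigl(1+\frac\tau{m(1-z)}\Bigr)^{-m}\,.
$$
Then $N=N_0/N_0(0)$ and $1-2\tau\le N_0(0)\le1$. All finite poles of $N_0$ lie inside the circle $\Gamma=\{|z-1-\tau|=\tau\}$, and $N_0(z)=1-z-2\tau+O(1/z)$ at infinity. Hence
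$$
N_0(x)=1-x-2\tau+\frac1{2\pi i}\oint_\Gamma\frac{N_0(z)}{x-z}\,dz\,,\qquad|x|<1\,.
$$
On $\Gamma\setminus\{1\}$ we have
$$
|z|-1\ge\re(z-1)=\frac{|z-1|^2}{2\tau}\,,\qquad\Bigl|1+\frac\tau{1-z}\Bigr|=\frac\tau{|1-z|}\,,\qquad\re\frac\tau{1-z}=-\frac12\,.
$$
Since $(1-\frac1{2m})^m\ge\frac12$, it follows that $|N_0(z)|\le2|1-z|^2/\tau\le4(|z|-1)$. Expanding $1/(x-z)$ in powers of $x$, we get
$$
\|N_0-(1-x)\|\le2\tau+\frac1{2\pi}\int_\Gamma\frac{|N_0(z)|}{|z|-1}\,|dz|\le6\tau\,.
$$
Therefore $\|N-(1-x)\|\le(6\tau+4\tau)/(1-2\tau)\le11\tau$.
\end{proof}

\section{Forcing roots}
\label{forcing}

Until the end of Section \ref{trap}, we assume the hypotheses of the proposition. Put
$$
m=20r,\qquad L=\lceil132T\rceil,\qquad D=\Bigl\lfloor\frac n{2m}\Bigr\rfloor,\qquad\delta=bD\,2^{-m}\,.
$$
If $C$ is large enough, then $D\ge4(mL+1)$. In particular, $H\le bD$ and $2mD\le n\le4mD$. Define $r+1$ points of $(0,1)$ by
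$$
x_j^D=\tan\frac{\pi j}{12r}\in\Bigl[\frac14,\frac1{\sqrt3}\Bigr],\qquad j=r,\dots,2r\,.
$$
They satisfy
\begin{equation}
\frac1{3D}\le1-x_j\le\log\frac1{x_j}\le\frac2D\,,\qquad x_j^n\le3^{-m}\,.
\label{points}
\end{equation}
The real polynomial
$$
Y(x)=\sum_ky_kx^k=\frac b4\,(1+x+\dots+x^{D-1})\,\re\Bigl(\frac{1+ix^D}2\Bigr)^{12r},\qquad x\in\R\,,
$$
has degree at most $n$ and coefficients $|y_k|\le b/4$. At $x_j$ the complex power has argument $\pi j$ and modulus at least $2^{-12r}$, so
$$
(-1)^jY(x_j)\ge\frac b4\cdot\frac D4\cdot2^{-12r}\ge16\delta\,.
$$
It therefore suffices to find $P_n$ with $|P_n(x_j)-Y(x_j)|<16\delta$ for all $j$. Such a polynomial changes sign between any two neighboring points $x_j$.

\section{Removing the drift}
\label{drift}

The numbers $c_k$ may be much larger than $b$. We show that at our points they act like a sequence that is smaller than $b$.

\begin{lemma}\label{driftlem}
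There is a polynomial $R(x)=\sum_{k=0}^n\ell_kx^k$ with real $|\ell_k|\le b/4$ such that $\bigl|\sum_{k=1}^nc_kx_j^k-R(x_j)\bigr|\le\delta$ for all $j$.
\end{lemma}
\begin{proof}
Let $S_k=c_1+\dots+c_k$, $S_0=0$. For a smooth function $f$, put
$$
\Lambda f=\sum_{k=1}^nc_kf(k)-S_nf(n)=\sum_{k=0}^{n-1}S_k\,(f(k)-f(k+1))\,.
$$
By (a), $|\Lambda f|\le b\int_0^n(T+\sqrt{Tu})|f'(u)|\,du$. Let $d=100m$. Every polynomial $q$ of degree at most $d$ satisfies the $L^1$ Bernstein--Markov inequality (see the Appendix)
\begin{equation}
\int_0^{2n}\Bigl(\frac nd+\sqrt{u(2n-u)}\Bigr)|q'(u)|\,du\le C_1d\int_0^{2n}|q(u)|\,du\,,
\label{BM}
\end{equation}
where $C_1\ge1$ is absolute. Put $\eta=1/(8C_1)$. If $C$ is large enough, then $1\le T\le\eta^2n/d^2$, so
$$
T+\sqrt{Tu}\le\frac\eta d\Bigl(\frac nd+\sqrt{u(2n-u)}\Bigr)\qquad\text{on }[0,n]\,.
$$
Thus $|\Lambda q|\le\frac b8\int_0^{2n}|q|$. Inequality \eqref{BM} also gives $\int_0^{2n}|q'|\le\frac12\int_0^{2n}|q|$. Combining this with $\int_0^{2n}|q|\le\sum_{k=0}^{2n-1}|q(k)|+\int_0^{2n}|q'|$, we obtain
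$$
|\Lambda q|\le\frac b4\sum_{k=0}^{2n-1}|q(k)|\,.
$$
By the Hahn--Banach theorem, there are real $\ell_0,\dots,\ell_{2n-1}$ with $|\ell_k|\le b/4$ such that $\Lambda q=\sum\ell_kq(k)$ for all such $q$.

Now let $f(u)=x_j^u=e^{-tu}$, and let $q$ be its Taylor polynomial of degree $d-1$ at $0$. By \eqref{points}, $2nt\le16m$, so
$$
\max_{[0,2n]}|f-q|\le\int_0^{2n}|f'-q'|\le\frac{(2nt)^d}{d!}\le\Bigl(\frac{16em}d\Bigr)^d\le2^{-d}\,.
$$
Since $T+\sqrt{Tu}\le2n$ on $[0,n]$, this gives $|\Lambda f-\sum\ell_kf(k)|\le3bn2^{-d}$. Dropping $S_nx_j^n$ costs at most $2bn3^{-m}$, and dropping the terms $\ell_kx_j^k$ with $k>n$ costs at most $bD3^{-m}$. The total is at most $21m\,bD\,3^{-m}\le\delta$, because $m\ge20$.
\end{proof}

\section{The trap}
\label{trap}

We choose the coefficients by the rule
\begin{equation}
\eps_k=\begin{cases}\min E_k,&\psi_{k-1}\ge0;\\ \max E_k,&\psi_{k-1}<0,\end{cases}
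\label{control}
\end{equation}
where $\psi_k$ is an auxiliary real sequence.

\begin{lemma}\label{traplem}
Let $k\le n$ and $|\psi_0|\le2H$. Suppose that for $1\le i\le k$ we have $\psi_i=\psi_{i-1}+\eps_i-c_i+\Delta_i$, with $\eps_i$ given by \eqref{control} and $|\Delta_i|\le b$. Then $|\psi_k|\le3H$.
\end{lemma}
\begin{proof}
Suppose that $\psi_k\ge0$; the other case is symmetric. Let $p$ be the least index for which $\psi_p,\dots,\psi_k\ge0$. Either $p=0$ or $\psi_{p-1}<0$, and in the latter case (b) gives $\psi_p\le H+b$. So $\psi_p\le2H$. For $p<i\le k$ we have $\eps_i=\min E_i$, whence by (c)
$$
\psi_k\le2H-[b(k-p)-H]+b(k-p)=3H\,.\qedhere
$$
\end{proof}

Take $N$ from Lemma \ref{filterlem} and $R$ from Lemma \ref{driftlem}. Put $\psi_0=1+\ell_0-y_0$ and, using \eqref{control},
$$
\psi_k=\psi_{k-1}+\eps_k-c_k+\Delta_k,\qquad\Delta_k=\ell_k-y_k-\sum_{i=1}^k\nu_i\psi_{k-i},\qquad1\le k\le n\,.
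$$
Then $|\psi_0|\le2H$. If $|\psi_i|\le3H$ for all $i<k$, then $|\Delta_k|\le\frac b2+3H\frac{11}L\le\frac{3b}4$. So Lemma \ref{traplem} and induction give $|\psi_k|\le3H$ for all $k\le n$.

Let $\Psi(x)=\sum_{k=0}^n\psi_kx^k$, and let $U\circ V$ denote the product $UV$ with all powers above $x^n$ deleted. The recursion says precisely that
$$
P_n(x)-\sum_{k=1}^nc_kx^k+R(x)-Y(x)=(N\circ\Psi)(x)\,.
$$
By Lemma \ref{filterlem} and \eqref{points}, $|N(x_j)\Psi(x_j)|\le3H[2(mL+1)/D]^m\le3\delta$. The deleted part of $N\Psi$ consists of $-\psi_nx^{n+1}$ and a series whose coefficients are at most $3H\sum|\nu_i|\le b/4$ in modulus. At $x_j$ it is therefore bounded by $3^{-m}(3H+\frac34bD)\le4\delta$. Thus
\begin{equation}
|(N\circ\Psi)(x_j)|\le7\delta\,.
\label{noise}
\end{equation}
With Lemma \ref{driftlem}, this gives $|P_n(x_j)-Y(x_j)|\le8\delta$, and the proposition is proved.

\section{Test functions}
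\label{test}

Let $\Phi(t)=(\sin\sqrt t/\sqrt t)^4$. This entire function satisfies $0\le\Phi(t)\le\min(1,t^{-2})$ for $t\ge0$, so
\begin{equation}
\sum_{k\ge1}\Phi(k/\lambda)\le2\lambda\,,\qquad\sum_{k>j}\Phi(k/\lambda)\le\lambda^2/j\qquad(\lambda>0,\ j\in\mathbb N)\,.
\label{sums}
\end{equation}
Also, $\Phi\ge\frac12$ on $[0,1]$, the integral $C_2=\int_0^\infty|\Phi''|$ is finite, and $\Phi(-t)$ increases to $+\infty$ as $t$ grows from $0$ to $+\infty$.

\begin{lemma}\label{gap}
Suppose that $\limsup r_n(\cE)/\sqrt n>\sigma/2>0$. Then there is an admissible sequence such that
$$
\sum_{k\ge0}\eps_kg(\sqrt k)=0
$$
whenever $g(u)=\int_0^\sigma w(\xi)\cos(\xi u)\,d\xi$ with $w\in L^1$ and $\sum|g(\sqrt k)|<\infty$.
\end{lemma}
\begin{proof}
Choose $\kappa>\sigma/2$ and a subsequence of polynomials $P_n=\sum\eps_{n,k}x^k$ with at least $\kappa\sqrt n$ distinct roots in $(0,1]$ and with $\eps_{n,k}\to\eps_k\in E_k$ for each $k\ge1$. Fix $\xi\in[0,\sigma]$ and $0<\eta<(2\kappa-\sigma)/4$. Put $p=\lfloor\xi\sqrt n/2\rfloor$, $s=\lceil\eta\sqrt n/2\rceil$, and
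$$
q_n(k)=\cos(p\theta)\Bigl(\frac{\sin(s+\frac12)\theta}{(2s+1)\sin\frac\theta2}\Bigr)^4,\qquad\cos\theta=1-\frac{2k}n\,.
$$
This is a polynomial in $k$ of degree $p+4s$ with only real roots, and $q_n(0)=1$. Moreover, $|q_n(k)|\le\eta^{-4}k^{-2}$ for $1\le k\le n$, and $q_n(k)\to\cos(\xi\sqrt k)\Phi(\eta^2k)$ for fixed $k$.

By Rolle's theorem, an operator $x\frac d{dx}-\rho=x^{\rho+1}\frac d{dx}x^{-\rho}$ with real $\rho$ lowers the number of distinct roots in $(0,1]$ by at most one. So the number of roots of $F_n(x)=\sum\eps_{n,k}q_n(k)x^k$ in $(0,1]$ is at least $\kappa\sqrt n-p-4s$, which tends to infinity. The $F_n$ converge uniformly in the closed unit disk to a function $F$ with $F(0)=1$. By Hurwitz's theorem, only boundedly many roots stay in any smaller disk. Hence some roots tend to $1$, and
$$
0=F(1)=\sum_{k\ge0}\eps_k\cos(\xi\sqrt k)\Phi(\eta^2k)\,.
$$
Integrate this against $w$, and then let $\eta\to0$ using dominated convergence.
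\end{proof}

For $\lambda>0$ and $k_0\ge0$, the function $g(u)=\Phi((u^2-k_0)/\lambda)$ is even, entire of exponential type $4/\sqrt\lambda$, and $O(u^{-4})$ on $\R$. By the Paley--Wiener theorem, it has the required form with $\sigma=4/\sqrt\lambda$. Consequently,
\begin{equation}
\begin{gathered}
\text{if }\ \sum_{k\ge0}\eps_k\Phi\Bigl(\frac{k-k_0}\lambda\Bigr)\ne0\ \text{ for all admissible sequences,}\\
\text{then }\ \limsup\frac{r_n}{\sqrt n}\le\frac2{\sqrt\lambda}\,.
\end{gathered}
\label{criterion}
\end{equation}

\section{Necessity of weak balance}
\label{necessity}

Suppose that $\limsup r_n(\cE')/\sqrt n>0$ for every $\cE'$ with $\dist(\cE,\cE')\le\eta$. We show that \eqref{W1} holds with $a=1$ for all large $M$, and that \eqref{W2} holds for some $M$ and $a$. Since \eqref{W2} persists when $M$ is increased, this will complete the proof of Theorem \ref{main}.

Apply Lemma \ref{gap} to the translated sets $E_k-\eta$, obtaining $\sigma>0$ and a sequence $\eps_k$. Let $\varphi$ be a real even Schwartz function with integral $1$ and with Fourier transform supported in $[-\sigma,\sigma]$. For $g=\varphi*\mathbf 1_{[-U,U]}$ and $u\ge0$, we have
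$$
|g(u)-\mathbf 1_{[0,U]}(u)|\le\int_{|v|\ge|u-U|}|\varphi(v)|\,dv\le C_\varphi(1+|u-U|)^{-3}\,.
$$
Summed over $u=\sqrt k$, $k\ge0$, the right hand side gives $O(1+U)$. Since $\sum\eps_kg(\sqrt k)=0$, there is $B$ such that $|\eps_1+\dots+\eps_n|\le B\sqrt n$ for all $n$. Therefore, for all large $M$,
$$
\sum_{k\in J_j}\max E_k\ge\sum_{k\in J_j}(\eps_k+\eta)\ge(\eta M-B\sqrt M)(2j-1)\ge j\qquad(j\ge1)\,.
$$
The sets $E_k+\eta$ give the other half of \eqref{W1} in the same way.

Now suppose that \eqref{W2} fails for all $M,a$. Replace each $E_k$ by a finite subset within Hausdorff distance $\eta/2$, taking a single point whenever $\diam E_k\le\eta/2$. The new sequence has arbitrarily long runs of one-point sets. We shall move its points by at most $\eta/2$ in total, so all sets will stay in $[-A',A']$, where $A'=A+\eta$.

Fix $\lambda\in\mathbb N$ and a tolerance $\eta_\lambda>0$. Given a run $E_p,\dots,E_{k_0}$ of one-point sets, put
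$$
q(k)=\frac1{8A'\lambda}\,\Phi\Bigl(\frac{k-k_0}\lambda\Bigr)\,.
$$
By \eqref{sums}, $A'\sum_{k>k_0}q(k)\le\frac14$. Choose the run so long that $q(p)\ge1/\eta_\lambda$. Then $q(k)\ge1/\eta_\lambda$ for all $k\le p$. For $1\le k<p$, move each point of $E_k$ to the nearest multiple of $1/q(k)$. Then move the point of $E_p$ so that
$$
q(0)+\sum_{k=p}^{k_0}\eps_kq(k)\in\tfrac12+\Z\,.
$$
No point has moved by more than $\eta_\lambda$. Every admissible sequence now satisfies $\sum_{k\le k_0}\eps_kq(k)\in\frac12+\Z$, and hence $|\sum_{k\ge0}\eps_kq(k)|\ge\frac14$. Since $\sum q(k)<\infty$, this sum stays at least $\frac18$ in modulus under all sufficiently small further moves.

Carry out this step for $\lambda=1,2,\dots$, with $\eta_\lambda$ decreasing so fast that $\sum\eta_\lambda\le\eta/2$ and all earlier inequalities survive. The limiting sequence $\cE'$ has $\dist(\cE,\cE')\le\eta$, and \eqref{criterion} applies to it for every $\lambda\in\mathbb N$. So $r_n(\cE')=o(\sqrt n)$, a contradiction.

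\section{Extremal sequences}
\label{extremal}

We finish the proof of Theorem \ref{order}. Write $b=a/M$ and $W=AM-a=(A-b)M$, so that $T=(1+A+W)/b$. For each of the numbers $1/b$, $A/b$, $W/b$, it suffices to find a balanced sequence to which \eqref{criterion} applies with $\lambda$ at least an absolute multiple of that number. Unless stated otherwise, $k_0=0$ and $q(k)=\Phi(k/\lambda)$. We use \eqref{sums} freely.

\emph{The number $1/b$.} Take $E_k=\{\pm b\}$ and $\lambda=1/(4b)$. Then $\sum\eps_kq(k)\ge1-2b\lambda>0$.

\emph{The number $A/b$.} If $A\le2\Phi(-8)$, the previous example works. Otherwise, take $E_1=\{\pm A\}$, $E_k=\{\pm b\}$ for $k\ge2$, $k_0=1$ and $\lambda=A/(8b)\ge\frac18$. The sum in \eqref{criterion} has modulus at least $A-\Phi(-8)-2b\lambda>0$.

\emph{The number $W/b$.} We may assume that $W\ge16A$, since otherwise the previous case applies. In particular, $M\ge16$.

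Suppose first that $A\le(200C_2+1)b$. Let $j=\lfloor W/(2A)\rfloor\ge8$, and take $E_k=\{A\}$ for $k\le j$ and $E_k=\{\pm A\}$ for $k>j$. This sequence is balanced because $AM-2Aj\ge a$. With $\lambda=\lfloor j/4\rfloor\asymp W/b$, we get
$$
\sum\eps_kq(k)\ge A\Bigl(\frac\lambda2-\frac{\lambda^2}j\Bigr)>0\,.
$$

Suppose now that $A>(200C_2+1)b$. Take $E_k=\{c_k-b,c_k+b\}$, where $c_k$ is $M$-periodic. On the period $1,\dots,M$, it equals $A-b$ at the first $\lfloor M/2\rfloor$ places, $-(A-b)$ at the last $\lfloor M/2\rfloor$ places, and $0$ in the middle if $M$ is odd. This sequence is balanced with parameters $M,a$. The partial sums $S_k$ of $c_k$ are periodic, lie in $[0,W/2]$, and have mean $\overline S\ge W/5$. The partial sums of $S_k-\overline S$ are at most $MW$ in modulus. Summing by parts twice, we get
$$
\Bigl|\sum_{k\ge1}c_kq(k)-\overline S\Bigr|\le MW\sum_{k\ge0}|q(k)-2q(k+1)+q(k+2)|\le\frac{C_2MW}\lambda\,.
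$$
With $\lambda=W/(20b)$, it follows that
$$
\sum\eps_kq(k)\ge\frac W5-\frac{C_2MW}\lambda-2b\lambda=M\Bigl(\frac{A-b}{10}-20C_2b\Bigr)>0\,.
$$

\section{Numerical constants}
\label{constants}

To get good constants, we change both the points and the filter. Fix $h>0$. For large $r$, put $p=\lceil\pi^2r^2/(4h)\rceil$ and $\omega=\pi/p$, and define
$$
x_j=e^{-t_j},\qquad\cosh t_j=\frac{\cos j\omega}{\cos(r+1)\omega},\quad t_j>0,\qquad j=0,\dots,r\,.
$$
Uniformly in $j$, we have $t_j\sim\omega\sqrt{(r+1)^2-j^2}$ as $r\to\infty$. Hence
$$
\sum_jt_j\to h,\qquad\max_jt_j\to0,\qquad\min_jt_j\asymp r^{-3/2}\,.
$$

\begin{lemma}\label{greedy}
Let $0<\beta\le1$, and suppose that every $E_k$ comes within distance $1$ of each point of $[-A_0,A_0]$. Suppose that for all large $r$ there is a real series $N(x)=1+\sum_{k\ge1}\nu_kx^k$ with $\sum|\nu_k|\le A_0-\beta$ that vanishes at all $x_j$. Then $r_n\ge r$ whenever $r$ is large and $n\ge p+r^{7/4}$. In particular, $\liminf r_n/\sqrt n\ge\frac2\pi\sqrt h$.
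\end{lemma}
\begin{proof}
Let $\mathsf T_p$ be the Chebyshev polynomial of degree $p$, and put
$$
Y(x)=\sum_ky_kx^k=\beta x^p\,\mathsf T_p\Bigl(\frac{x+x^{-1}}2\cos(r+1)\omega\Bigr)\,.
$$
Since $|Y|\le\beta$ on the unit circle, $|y_k|\le\beta$. Also, $y_0>0$ and $Y(x_j)=(-1)^j\beta x_j^p$. Put $\psi_0=1-y_0$. For $k\ge1$, let $\eps_k$ be a point of $E_k$ nearest to $w_k=y_k+\sum_{i=1}^k\nu_i\psi_{k-i}$, and put $\psi_k=\eps_k-w_k$. By induction, $|w_k|\le A_0$ and $|\psi_k|\le1$. The series $\sum\eps_kx^k-Y(x)$ equals $N(x)\sum\psi_kx^k$, so it vanishes at all $x_j$. Truncation at $n\ge p+r^{7/4}$ changes its value at $x_j$ by at most $Ax_j^n/t_j=o(x_j^p)$. Thus $P_n(x_j)$ has the sign $(-1)^j$.
\end{proof}

Consider
$$
B_r(z)=\prod_{j=0}^r\frac{x_j-z}{1-x_jz}=\prod_{j=0}^r\Bigl(1-\frac{(1-x_j)(1+z)}{1-x_jz}\Bigr),\qquad S(z)=\exp\Bigl(-h\frac{1+z}{1-z}\Bigr)\,.
$$
Then $B_r\to S$ locally uniformly in $\mathbb C\setminus\{1\}$. On $\mathbb T\setminus\{1\}$, where $\mathbb T$ is the unit circle, we have $|B_r|=|S|=1$ and, for large $r$,
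\begin{equation}
|B_r'(z)|=\sum_j\frac{1-x_j^2}{|1-x_jz|^2}\le\frac{3h}{|1-z|^2}\,,\qquad|S'(z)|=\frac{2h}{|1-z|^2}\,.
\label{blaschke}
\end{equation}
Recall also that $\|f\|\le C\|f\|_{C^1(\mathbb T)}$.

\subsection*{Littlewood polynomials}

G\"unt\"urk \cite[Section 2]{G} showed that the series
$$
G(x)=1-\frac{\sinh(\pi/\sqrt6)}{\pi/\sqrt6}\sum_{k\in\Z}\frac{(-1)^k}{6k^2+1}\,x^{6k^2+1}
$$
satisfies $\|G-1\|=\cosh(\pi/\sqrt6)<2$ and $G(1)=0$. Its derivative is a multiple of the theta function $\sum(-1)^kx^{6k^2}$, and Poisson summation, as in \cite{G}, gives $|G(x)|\le C\exp\bigl(-\frac{\pi^2}{24(1-x)}\bigr)$ on $[0,1)$.

Take $h=\pi^2/48$, so that $p=12r^2$. As a function of $\zeta=\frac{1+z}{1-z}$, the quotient $G/S$ has exponential type in the right half-plane. It is bounded on the imaginary axis and on the positive real axis. By the Phragm\'en--Lindel\"of principle in each quadrant, $G/S\in H^\infty$.

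For $0<\rho<1$, the function $Q_\rho=\frac{1-z}{1-\rho z}$ satisfies $\|Q_\rho\|=2$ and $\|(1-z)(Q_\rho-1)\|=2(1-\rho)$. Since $G$ is a norm limit of polynomials vanishing at $1$, we have $Q_\rho^3G\to G$ in norm as $\rho\to1$. Fix $\rho$ so that $G_1=Q_\rho^3G$ has $\|G_1-1\|<2$.

By \eqref{blaschke} and the local convergence, $(1-z)^3(B_r/S-1)\to0$ in $C^1(\mathbb T)$. Multiplying by $G/(1-\rho z)^3$, we see that $N_r=B_rG_1/S$ satisfies $\|N_r-G_1\|\to0$. The function $N_r$ belongs to $H^\infty$, has real coefficients and vanishes at all $x_j$, and $N_r(0)\to1$. So Lemma \ref{greedy} applies to $N=N_r/N_r(0)$ with $A_0=2$ and a small fixed $\beta$. This proves Theorem \ref{numeric}(i).

\subsection*{Nets}

For the lower bound, take $N=(1-z)^3B_r/B_r(0)$. By \eqref{blaschke}, $\|N\|\le C(1+h)e^h$ for large $r$. If $A$ is large and $h=\log A-2\log\log A$, then this is at most $A-1$, and Lemma \ref{greedy} applies with $A_0=A$, $\beta=1$.

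For the upper bound, start with $E_k=\frac12\Z\cap[-A+\frac14,A-\frac14]$. These sets remain $1$-nets if their points move by at most $\frac14$. Enumerate the positive rationals, and let $s_1<\dots<s_K$ be the first $K$ of them in increasing order. For large $n$, put
$$
q_i(k)=\lambda_ie^{s_i(n-k)/\sqrt n},\qquad0\le k\le n\,,
$$
with $\lambda_i\in[n^{3i},2n^{3i}]$ chosen so that $q_i(0)\in\frac12+\Z$. Then $q_1(k)\ge n^3$ and $q_{i+1}(k)\ge\frac12n^3q_i(k)$. For $1\le k\le n$, round each point of $E_k$ successively to the nearest multiple of $1/q_1(k),\dots,1/q_K(k)$. It moves by at most $n^{-3}$, and afterwards its product with each $q_i(k)$ is within $2n^{-3}$ of an integer. So $|\sum_{k\le n}\eps_kq_i(k)|\ge\frac12-2n^{-2}>\frac14$ for every $i$ and all admissible sequences.

Do this for $K=1,2,\dots$, with $n=n_K$ growing so fast that the total movement is at most $\frac14$, the earlier bounds $>\frac14$ survive, and $K\log n_K=o(\sqrt{n_K})$. For the limiting sequence and $n=n_K$, let $P_n$ have $r_n$ roots in $[0,1]$, and put $F_n(w)=P_n(e^{-w/\sqrt n})$. Then
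\begin{equation}
|F_n(s)|\ge e^{-(s+o(1))\sqrt n}\qquad\text{for each rational }s>0\,.
\label{notsmall}
\end{equation}
Let $\mu_n$ be the measure with mass $n^{-1/2}$ at each distinct root of $F_n$ in $[0,\infty)$. Its total mass is $r_n/\sqrt n$. We need three estimates.

First, in the variable $\zeta=\frac{1+z}{1-z}$ we have $|P_n|\le\frac A{1-|z|}\le\frac{A|\zeta+1|^2}{2\re\zeta}$. So $P_n/(\zeta+1)^2$ is bounded by $A/(2\eta)$ for $\re\zeta>\eta=1/\log A$, and it equals $\frac14$ at $\zeta=1$. Dividing out the Blaschke factors of this half-plane gives
$$
\sum_l\log\frac{\zeta_l+1-2\eta}{\zeta_l-1}\le\log\frac{2A}\eta\,,
$$
where the $\zeta_l>1$ correspond to the roots $z_l\in(0,1)$. By concavity of the logarithm, each term is at least $(1-\eta)\log(1/z_l)$. Hence
$$
\int w\,d\mu_n(w)\le h_1:=\frac{\log(2A/\eta)}{1-\eta}=(1+o(1))\log A\qquad(A\to\infty)\,.
$$

Second, $|F_n|\le A(n+1)$ for $\re w\ge0$. Dividing out Blaschke factors again and using \eqref{notsmall}, we get
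$$
\int\log\frac{s+w}{|s-w|}\,d\mu_n(w)\le s+o(1)\qquad\text{for rational }s>0\,.
$$

Third, $|F_n|\le A(n+1)e^{5s\sqrt n}$ for $|w|\le5s$. By the maximum principle, each root in $[0,s]$ improves this bound at $w=s$ by a factor of $4$. So \eqref{notsmall} gives $\mu_n([0,s])\le5s+o(1)$.

By the first and third estimates, a subsequence of $\mu_n$ converges weakly, without loss of mass, to a measure $\mu$ on $(0,\infty)$ with $\int w\,d\mu\le h_1$. By lower semicontinuity, $\int\log\frac{s+w}{|s-w|}\,d\mu(w)\le s$, first for rational and then for all $s>0$. Put $\rho=2\sqrt{h_1}$ and
$$
V(w)=\frac2{\pi^2\rho}\int_0^\rho\log\frac{s+w}{|s-w|}\,\frac{\sqrt{\rho^2-s^2}}s\,ds\,.
$$
Since $\int_0^\infty\log\frac{u+1}{|u-1|}\frac{du}u=\frac{\pi^2}2$, we have $V(0+)=1$. Moreover,
$$
V'(w)=\frac2{\pi^2\rho w}\,\mathrm{p.v.}\!\int_{-\rho}^\rho\frac{\sqrt{\rho^2-s^2}}{s-w}\,ds=-\frac{2\bigl(w-\sqrt{(w^2-\rho^2)_+}\bigr)}{\pi\rho w}\ge-\frac2{\pi\rho}\,.
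$$
Thus $1\le V(w)+\frac{2w}{\pi\rho}$ for all $w>0$. Integrating against $\mu$ and changing the order of integration, we conclude that
$$
\liminf\frac{r_n}{\sqrt n}\le\mu((0,\infty))\le\frac2{\pi^2\rho}\int_0^\rho\sqrt{\rho^2-s^2}\,ds+\frac{2h_1}{\pi\rho}=\frac2\pi\sqrt{h_1}\,.
$$
This proves Theorem \ref{numeric}(ii).

\section{The algorithm}
\label{algorithm}

We return to the notation of Sections \ref{filter}--\ref{trap}, with $c_k=0$ and $R=0$. Fix a rational $b$ and a number $T$ for which the hypotheses of the proposition hold even after the endpoints of the sets are moved outwards by at most $1$. Let $n=\lceil CTr^2\rceil$. We may assume that $r$ is large.

Ordinary rounding would force us to keep about $r$ digits of every number. We avoid this by making the rounding errors themselves exponentially small at the points $x_j$. All series below are truncated at degree $n$. Put
$$
\|U\|_*=\|U\|+2^m\max_j|U(x_j)|\,.
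$$
Since $x_j^n\le2^{-m}$, we have
\begin{equation}
\|U\circ V\|_*\le2\|U\|\,\|V\|_*\,.
\label{module}
\end{equation}

Let $\Theta=\sum_{k=0}^n\theta_kx^k$ be the truncation of $\prod_{k\ge1}(1-x^k)$. By Euler's pentagonal number theorem, $\theta_0=1$ and $\theta_k\in\{0,\pm1\}$. At $x_j$, the infinite product is at most $\exp(-\frac{x_j}{1-x_j})\le e^{-D/4}\le2^{-m}$, and the deleted terms contribute at most $3D\,3^{-m}$. Hence $\|\Theta\|_*\le3n$.

Let $K$ be a positive integer. If $U$ has coefficients in $K^{-2}\Z$, then there is a unique $V$ with integer coefficients in $[0,K)$ such that $\Theta\circ V\equiv K^2U\pmod K$. The \emph{rounded} polynomial $[U]=U-K^{-2}\Theta\circ V$ has coefficients in $K^{-1}\Z$. By \eqref{module},
$$
\|[U]-U\|_*\le12n^2/K\,.
$$
An integer constant term is not changed by rounding.

\emph{Precomputation.} Both $N$ and $Y$ can be obtained by $O(\log n)$ additions, subtractions and truncated multiplications from explicit polynomials with coefficients in $K^{-1}\Z$, provided that $K$ is divisible by $2$, $L+1$, $mL+1$ and the denominator of $b/4$. Indeed, use $\frac1{1-\rho x}=\prod_{s\ge0}(1+(\rho x)^{2^s})$ and compute powers by repeated squaring, keeping real and imaginary parts separate in the case of $Y$.

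All exact intermediate results have $\|\cdot\|$-norm $n^{O(1)}$. This needs comment only for the powers $(\frac{1-x}{1-\rho x})^s$ with $\rho=\frac{mL}{mL+1}$ and $s\le m$. They are bounded by $\rho^{-m}\le e$ on the unit circle, so their coefficients are bounded as well.

Perform this computation, rounding after every multiplication. By \eqref{module}, as long as the errors are at most $1$ in the norm $\|\cdot\|_*$, each step multiplies them by $n^{O(1)}$ and adds at most $12n^2/K$. The final error is thus $n^{O(\log n)}/K$. With a suitable $K$ having $O(\log^2n)$ digits, or any larger multiple of it, we obtain
$$
\wt N=1-x+\sum_{k=1}^n\wt\nu_kx^k,\qquad\wt Y=\sum_{k=0}^n\wt y_kx^k
$$
with coefficients in $K^{-1}\Z$ and $\|\wt N-N\|_*,\|\wt Y-Y\|_*\le n^{-2}$.

\emph{Choice of the coefficients.} Suppose that the endpoints of the sets lie in $K^{-1}\Z$. Put $\psi_0=1-\wt y_0$ and $v_0=0$. For $k=1,\dots,n$, choose $\eps_k$ by \eqref{control}. Then find $\psi_k\in K^{-1}\Z$ and an integer $v_k\in[0,K)$ by division with remainder from
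$$
\psi_k+\frac{v_k}{K^2}=\psi_{k-1}+\eps_k-\wt y_k-\sum_{i=1}^k\Bigl(\wt\nu_i\psi_{k-i}+\frac{\theta_iv_{k-i}}{K^2}\Bigr)\,.
$$
Lemma \ref{traplem} applies inductively with $|\Delta_k|\le\frac b2+O(n^{-2}+n/K)\le b$, so $|\psi_k|\le3H$. With $V=\sum v_kx^k$, the recursion reads $P_n-\wt Y=\wt N\circ\Psi+K^{-2}\Theta\circ V$. By \eqref{module},
$$
\|P_n-Y-N\circ\Psi\|_*=O(1/n)\,.
$$
Since $\delta\ge2^{-m}$, this and \eqref{noise} give $|P_n(x_j)-Y(x_j)|\le8\delta$. So $P_n$ has $r$ roots in $(0,1)$.

\emph{Running time.} All numbers have $O(\log K)$ digits, so a truncated product costs $\wt O(n\log K)$ bit operations by fast multiplication. The recursion above and the one that finds $V$ in a rounding step are on-line convolutions. They have the same cost by the standard halving method (see \cite{H}): solve the first half of the index range, add its contribution to the second half by fast multiplication, and then solve the second half. For integer endpoints, $\log K=O(\log^2n)$, and the total time is $\wt O(r^2)$.

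For real endpoints, take $K\ge n2^{m+1}$ with $O(r)$ digits, and move each endpoint outwards by at most $2/K$ to a point of $K^{-1}\Z$. Run the algorithm and then restore the true endpoints. This changes $P_n(x_j)$ by at most $2n/K\le\delta$, which does not affect its sign. The total time is now $\wt O(r^3)$, and Theorem \ref{fast} is proved.

\section*{Appendix}

For completeness, we derive the classical inequality \eqref{BM}. After a linear change of variable, it states that
$$
\int_{-1}^1\Bigl(\frac1d+\sqrt{1-x^2}\Bigr)|q'(x)|\,dx\le C_1d\int_{-1}^1|q(x)|\,dx\qquad(\deg q\le d)\,.
$$
We use two standard facts about a trigonometric polynomial $f$ of degree at most $s$, with norms taken over a period: $\|f'\|_1\le s\|f\|_1$ (see \cite[Chapter X]{Z}) and $\|f\|_\infty\le(2s+1)\|f\|_1$.

Put $f(\theta)=q(\cos\theta)$ and $g(\theta)=f(\theta)\sin\theta$, so that $\|g\|_1=2\int_{-1}^1|q|$. We have $\|g'\|_\infty\le Cd^2\|g\|_1$ and $g(0)=g(\pi)=0$. Hence $|f|\le Cd^2\|g\|_1$ within distance $1/d$ of $0$ and $\pi$, while $|f|\le Cd|g|$ elsewhere. Thus $\|f\|_1\le Cd\|g\|_1$. The claim now follows from
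$$
2\int_{-1}^1|q'|=\|f'\|_1\le d\|f\|_1\,,\qquad2\int_{-1}^1\sqrt{1-x^2}\,|q'|=\|f'\sin\theta\|_1\le\|g'\|_1+\|f\|_1\,.
$$

\begin{thebibliography}{BEK}

\bibitem[BEK]{BEK}
{\sc P. Borwein, T. Erd\'elyi, and G. K\'os}, {\em Littlewood-type problems on $[0,1]$}, Proc. London Math. Soc., v. 79, 1999, pp. 22--46.
\bibitem[E1]{E1}
{\sc T. Erd\'elyi}, {\em Extensions of the Bloch--P\'olya theorem on the number of real zeros of polynomials (II)}, arXiv:2407.16120.
\bibitem[E2]{E2}
{\sc T. Erd\'elyi}, {\em The number of real zeros of polynomials with constrained coefficients}, arXiv:2409.09553.
\bibitem[G]{G}
{\sc C. S. G\"unt\"urk}, {\em Approximation by power series with $\pm1$ coefficients}, arXiv:math/0503373.
\bibitem[H]{H}
{\sc J. van der Hoeven}, {\em Relax, but don't be too lazy}, J. Symbolic Comput., v. 34, 2002, pp. 479--542.
\bibitem[JN]{JN}
{\sc M. Jacob and F. Nazarov}, {\em The Newman algorithm for constructing polynomials with restricted coefficients and many real roots}, arXiv:2404.07971.
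\bibitem[K]{K}
{\sc J. Korevaar}, {\em Tauberian Theory: A Century of Developments}, Springer, Berlin, 2004.
\bibitem[Z]{Z}
{\sc A. Zygmund}, {\em Trigonometric Series}, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}
\end{document}
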